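\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\mR}{\mathbb R}
\newcommand{\mT}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\im}{\operatorname{Im}}

\title{Cloaking via anomalous localized resonance without complementary media: plasmonic edges in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

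\begin{abstract}
We show that cloaking via anomalous localized resonance (CALR) needs neither complementary media nor the permittivity contrast $-1$. It can be produced by a straight edge. Cut from a ball of $\mR^3$ a wedge of angle $\theta<\pi/3$ whose edge is a diameter. Fill this convex body with a homogeneous isotropic material of permittivity $1-2\pi/\theta+i\delta$, and place it in vacuum. As the loss $\delta$ tends to $0$, the following hold in the quasistatic regime: P1) the far field of every source stays bounded, so that CALR occurs exactly when the power blows up; P2) the power blows up for every point charge in the rest of the ball, at a rate which we determine; P3) the power stays bounded for every source outside the ball. Thus a single body of {\bf any prescribed permittivity below $-5$} cloaks, and its cloaking region is the ball from which it was cut. With one more ordinary dielectric, {\bf every negative permittivity other than $-1$} can be used. We also prove that the power blows up near a straight edge of angle $\theta$ of an {\bf arbitrary} body of permittivity $1-2\pi/\theta$, for instance a cube of permittivity $-3$.
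\end{abstract}

\tableofcontents

\section{Introduction}

A material of negative permittivity can hide a source placed outside it. Milton and Nicorovici \cite{MN} found this effect, now called cloaking via anomalous localized resonance (CALR), for a circular shell of permittivity $-1+i\delta$ in the plane. The underlying resonance goes back to \cite{NMM}. Two things happen together as the loss $\delta$ tends to $0$:
\begin{enumerate}
\item[1)] for sources in a certain region, the power dissipated in the material tends to infinity;
\item[2)] the field blows up near the material and stays bounded far from it.
\end{enumerate}
Once such a source is rescaled to deliver unit power, a distant observer no longer sees it.

\medskip
Ammari et al.\ \cite{A1} gave a spectral description of the blow up of the power, and Kohn et al.\ \cite{KLSW} gave a variational one. Nguyen \cite{Ng} introduced doubly complementary media, in which the negative shell mirrors both a part of the core and a part of the exterior. He proved CALR for this whole class in two and three dimensions; see \cite{NgO} for the cloaking of small objects. All these structures contain an interface across which the permittivity is exactly reflected. For isotropic materials this means that the contrast equals $-1$. On smooth interfaces that value cannot be avoided, because the problem is otherwise of Fredholm type (see \cite{NgL} and its references). In three dimensions even this contrast may not suffice. CALR fails for concentric balls of constant permittivity \cite{A2} and for smooth strictly convex bodies \cite{AKMN} (see also \cite{KLO}), and the bounded examples of \cite{A3,Ng} use anisotropic or graded shells.

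Corners and edges behave differently. They create an interval of contrasts belonging to the continuous spectrum \cite{DM,P1,LP}. In the plane it is known that a corner absorbs energy at a finite rate inside this interval, even in the lossless limit \cite{BCC,P2}. The review \cite{MM} sets this effect apart from anomalous resonance.

\medskip
In this paper we show that, for a straight edge in three dimensions, one end of that interval does produce CALR. For an explicit bounded body we establish the three properties which were proved in \cite{Ng} for doubly complementary media:
\begin{enumerate}
\item[P1)] CALR is equivalent to the blow up of the power (Theorem~\ref{T1}).
\item[P2)] The power blows up for sources in a ball around the edge (Theorem~\ref{T2}).
\item[P3)] The power is bounded for sources outside the same ball (Theorem~\ref{T3}).
\end{enumerate}
The blow up itself is local and occurs for arbitrary bodies (Theorem~\ref{T4}). To our knowledge, these results give the first example of CALR in electrostatics with fixed materials and no interface of critical contrast.

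\medskip
Here is the setting. Let $(r,\vt,z)$ be cylindrical coordinates in $\mR^3$, with $\vt\in\mT=\mR/2\pi\mathbb Z$. We write $u^\sharp=\frac1{2\pi}\int_\mT u\,d\vt$ for the angular mean of $u$. For $0<\theta<2\pi$, let $W=\{r>0,\ |\vt|<\theta/2\}$.

\begin{definition}
Suppose that the permittivity is $\eps$ in $W$ and $1$ outside $W$. The edge of $W$ is \emph{balanced} if the angular mean of the permittivity vanishes, that is, if
\begin{equation}\label{bal}
\eps=1-2\pi/\theta .
\end{equation}
\end{definition}

We assume \eqref{bal} throughout. Each negative $\eps$ corresponds to exactly one angle $\theta$. Let $B$ be the unit ball and $S=\partial B$. Set
\[
D=B\cap W,\qquad \Sigma=\{r=0,\ |z|\le1\},\qquad
s_\delta=\begin{cases}\eps+i\delta&\text{in }D,\\ 1&\text{in }B\setminus D,\\ \kappa&\text{in }\mR^3\setminus B.\end{cases}
\]
The body $D$ has the shape of a segment of an orange, and $\Sigma$ is its straight edge. Our hypothesis is
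\begin{equation}\label{H}
\theta\ne\pi,\qquad 0<\kappa<\frac1{2\beta},\qquad\text{where}\quad
\beta=\begin{cases}2/(|\eps|-1)&\text{if }\eps<-1,\\ 1/|\eps|&\text{if }-1<\eps<0.\end{cases}
\end{equation}

\begin{remark}
The main case is $\kappa=1$, where $D$ stands alone in vacuum. Then \eqref{H} says that $\eps<-5$, or equivalently $\theta<\pi/3$, and $D$ is convex. For example, $\theta=\pi/6$ gives $\eps=-11$. Under \eqref{H} no face of $D$ has contrast $-1$, so the medium is nowhere reflecting complementary in the sense of \cite{Ng}.
\end{remark}

Let $0<\delta<1$ and let $f\in L^2(\mR^3)$ have compact support. By the Lax--Milgram theorem there is a unique $u_\delta\in\dot H^1(\mR^3)=\{u\in L^6:\nabla u\in L^2\}$ such that
\begin{equation}\label{eq}
-\dive(s_\delta\nabla u_\delta)=f\quad\text{in }\mR^3 .
\end{equation}
Its power is
\begin{equation}\label{pow}
E_\delta=\delta\int_D|\nabla u_\delta|^2=\im\int f\,\bar u_\delta .
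\end{equation}
Following \cite{A1}, we say that CALR occurs along a sequence $\delta_n\to0$ if $E_{\delta_n}\to\infty$ while $u_{\delta_n}$ stays bounded outside a fixed ball. The normalized field $u_{\delta_n}/\sqrt{E_{\delta_n}}$ then tends to $0$ outside that ball. By \eqref{pow}, its $L^2$ norm on $\supp f$ tends to infinity.

Let $\alpha(x)\in[0,\pi]$ be the angle under which $\Sigma$ is seen from $x$. By Thales' theorem, $\alpha>\pi/2$ in $B$ and $\alpha<\pi/2$ outside $\bar B$. Also $\alpha(x)\to0$ as $|x|\to\infty$. Our first result concerns the far field.

\begin{theorem}\label{T1}
Assume \eqref{H}. Let $\supp f\subset\bar B\setminus\bar D$ and put $\alpha_f=\max_{\supp f}\alpha<\pi$. Then $u_\delta$ is bounded, uniformly in $\delta$, on every compact subset of
\[
\{x:\ |x|>1,\ \alpha(x)<\pi-\alpha_f\},
\]
and $|u_\delta(x)|\le C/|x|$ for large $|x|$, with $C$ independent of $\delta$. In particular, CALR occurs along $(\delta_n)$ if and only if $E_{\delta_n}\to\infty$.
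\end{theorem}

Let $U_f=f*(4\pi|x|)^{-1}$ be the Newtonian potential of $f$. By a \emph{point charge} at $x_0$ we mean a smooth real function $f_0$ of integral $1$, radial about $x_0$ and supported in a small ball. By a \emph{dipole} we mean $-\mathbf n\cdot\nabla f_0$ with $\mathbf n\in\mR^3$. Outside the small ball, these produce exactly the fields of the ideal point sources. We write $X\asymp X'$ if $X/X'$ lies between two positive constants.

\begin{theorem}\label{T2}
Assume \eqref{H}, and let $\supp f\subset B\setminus\bar D$.
\begin{itemize}
\item[i)] If $U_f$ does not vanish identically on $\Sigma$, then $\limsup_{\delta\to0}E_\delta=\infty$. Otherwise $E_\delta$ is bounded.
\item[ii)] Let $x_0\in B\setminus\bar D$. As $\delta\to0$,
\[
E_\delta\asymp\delta^{\frac12-\frac{\alpha(x_0)}\pi}\,|\ln\delta|^{-1}\quad\text{for a point charge at }x_0,
\]
\[
E_\delta\asymp\delta^{\frac12-\frac{\alpha(x_0)}\pi}\,|\ln\delta|\quad\text{for a dipole at }x_0,
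\]
provided that $\mathbf n$ is not orthogonal to the plane containing $x_0$ and $\Sigma$. In both cases CALR occurs along every sequence $\delta_n\to0$, and $u_\delta/\sqrt{E_\delta}\to0$ weakly in $\dot H^1(\mR^3\setminus\bar B)$.
\end{itemize}
\end{theorem}

The next result shows that the cloaking region is no larger than $B$.

\begin{theorem}\label{T3}
Assume \eqref{H}, and let $f=0$ in $B$. Then $E_\delta$ is bounded, and $u_\delta$ converges weakly in $\dot H^1(\mR^3\setminus\bar B)$ to a limit $u_0$ which satisfies
\[
-\kappa\Delta u_0^\sharp=f^\sharp\quad\text{in }\mR^3\setminus\bar B,\qquad \partial_\nu u_0^\sharp=0\quad\text{on }S .
\]
If $f=f^\sharp$, then $u_0=u_0^\sharp$.
\end{theorem}

Thus, to an axisymmetric source, an arbitrarily thin segment looks like the whole ball made of a perfect insulator. This is the counterpart of the magnification of the core discovered in \cite{NMM}.

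Finally, the blow up of the power depends only on the shape near the edge.

\begin{theorem}\label{T4}
Let $0<\theta<2\pi$ and assume \eqref{bal}. Replace $D$ by any bounded open set which coincides with $W$ in $\{|x|<\rho\}$, and let $s_\delta=\eps+i\delta$ in $D$ and $s_\delta=1$ elsewhere. There is an absolute constant $c_*>0$ with the following property. If $\supp f\subset\{|x|<c_*\rho\}\setminus\bar D$ and $U_f$ does not vanish identically on the axis $\{r=0\}$, then $\limsup_{\delta\to0}E_\delta=\infty$.
\end{theorem}

This applies to each edge of each polyhedron, and in particular to a cube with $\eps=-3$.

\medskip
The mechanism is as follows. Wherever the medium is a wedge and there is no source, the weighted mean $m=(s_\delta u_\delta)^\sharp$ is an axisymmetric harmonic function. At a balanced edge, $m$ must nearly vanish on the axis unless the power is large. Prescribing an axisymmetric harmonic function on its axis is an ill-posed problem. It takes over the role which the Cauchy problem on the interface plays in \cite{Ng}, and the last step in the proof of Theorem~\ref{T4} adapts the argument of \cite[Lemma~2.4]{Ng}.

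The resonant states are the potentials of arbitrary line charges on the edge. For the segment, the curved face detunes the line charge of frequency $\omega$ by about $e^{-\pi|\omega|}$, while the loss damps it by $\sqrt\delta$. The competition between these two quantities gives the exponent in Theorem~\ref{T2}. The main difficulty is to control the rest of the field uniformly in $\omega$ and $\delta$, although $\eps$ lies in the essential spectrum. We split off the resonant part exactly, and we show that the problem becomes invertible on functions with zero angular mean in each material. The angular eigenfunctions which we use are the classical wedge modes \cite{DM,P1}, and the comparison of energies in Section~\ref{S31} is in the spirit of \cite{KPS,BCCi}. For planar corners, the resonance produced by the continuous spectrum was computed in an explicit example in \cite{KLY}.

\medskip
We do not claim that a general polyhedron cloaks, since Theorem~\ref{T4} gives only the blow up. Objects of finite size and finite frequencies are not treated. The edge is assumed perfectly sharp, and the proofs use distances from it as small as $\exp(-\delta^{-1/2})$.

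\section{Blow up of the power at a balanced edge. Proof of Theorem~\ref{T4}}\label{S2}

This section is independent of the later ones. By scaling we take $\rho=1$. Put $I=(-\theta/2,\theta/2)$. In $B$, the coefficient $s_\delta$ depends only on $\vt$. Suppose that $E_\delta$ is bounded as $\delta\to0$. Multiplying \eqref{eq} by $\bar u_\delta$ and taking the real part gives
\begin{equation}\label{M}
\|u_\delta\|_{H^1(B)}\le C\delta^{-1/2}.
\end{equation}
Let $m_\delta=(s_\delta u_\delta)^\sharp\in H^1(B)$. Testing \eqref{eq} with axisymmetric functions, we find $-\Delta m_\delta=f^\sharp$ in $B$. Hence $H_\delta=U_f^\sharp-m_\delta$ is harmonic and axisymmetric in $B$, with $\|H_\delta\|_{H^1(B)}\le C\delta^{-1/2}$.

\subsection{The weighted mean on the axis}

\begin{lemma}\label{L21}
For $\chi\in C^1_c(-\frac12,\frac12)$ and small $\delta$,
\[
\Big|\int m_\delta(0,z)\chi(z)\,dz\Big|\le C\delta^{1/4}\|\chi\|_{C^1}.
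\]
\end{lemma}

\begin{proof}
Since $s_0$ is even and has mean zero, there is a Lipschitz function $\Psi$ on $\mT$ with $-(s_0\Psi')'=s_0$. Write $u=u_\delta$ and $\xi=\ln(1/r)$. Fix $\eta\in C_c^\infty(1,2)$ with $\int\eta=1$, and put $T=\delta^{-1/2}$. For small $\delta$, the function
\[
\phi=\Psi(\vt)\chi(z)\,T^{-1}\eta(\xi/T)
\]
vanishes on $\supp f$. Therefore
\[
\int s_\delta\big(u_\xi\phi_\xi+u_\vt\phi_\vt+r^2u_z\phi_z\big)\,d\xi\,d\vt\,dz=0 .
\]
By the choice of $\Psi$,
\[
\int_\mT s_\delta u_\vt\Psi'\,d\vt=2\pi m_\delta+i\delta\int_I(u_\vt\Psi'-u)\,d\vt .
\]
The functions $u_\xi$, $u_\vt$ and $ru_z$ are bounded in $L^2(d\xi\,d\vt\,dz)$ by $\|u\|_{H^1(B)}$. Integrating $u_\xi$ shows that, for $\xi\le2T$, the norm of $u$ in $L^2(\mT\times(-\frac12,\frac12))$ is at most $CT^{1/2}\|u\|_{H^1(B)}$. The Cauchy--Schwarz inequality now gives
\[
\Big|\int m_\delta\,\chi\,T^{-1}\eta(\xi/T)\,d\xi\,dz\Big|\le C\big(T^{-3/2}+e^{-T}+\delta T^{1/2}\big)\|u\|_{H^1(B)}\|\chi\|_{C^1}.
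\]
By \eqref{M}, the right side is at most $C\delta^{1/4}\|\chi\|_{C^1}$. Finally, $m_\delta$ is harmonic near the axis, so $|m_\delta(r,z)-m_\delta(0,z)|\le Ce^{-T}\delta^{-1/2}$ on $\supp\phi$.
\end{proof}

\subsection{Proof of Theorem~\ref{T4}}

In the complex disc $\{|z|<\frac12\}$ slit along $[-\frac14,\frac14]$, the harmonic measure of the slit tends to $1$ at the origin. Choose $c_*<1/20$ so that it is at least $3/4$ for $|z|\le3c_*$.

Let $U$ be the restriction of $U_f$ to the axis, and fix $\chi\in C^1_c(-c_*,c_*)$. Expanding $H_\delta$ in zonal harmonics shows that $H_\delta(0,\cdot)$ extends holomorphically to $\{|z|<1\}$, and that it is $O(\delta^{-1/2})$ for $|z|\le3/4$. Hence $\Theta_\delta=H_\delta(0,\cdot)*\chi$ is holomorphic and $O(\delta^{-1/2})$ for $|z|\le\frac12$. By Lemma~\ref{L21}, $\Theta_\delta-U*\chi=O(\delta^{1/4})$ on the slit. The two-constants theorem gives
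\[
|\Theta_\delta-\Theta_{\delta/2}|\le C\delta^{\frac14\cdot\frac34-\frac12\cdot\frac14}=C\delta^{1/16}\qquad\text{for }|z|\le3c_* .
\]
Summing over $\delta=2^{-n}$, we see that $U*\chi$ extends holomorphically to $\{|z|<3c_*\}$.

On the other hand, $U*\chi$ is the potential on the axis of a source supported in $\{|x|<2c_*\}$. Its multipole expansion reads $U*\chi(z)=\operatorname{sgn}(z)\,\Xi(z)$ for real $|z|>2c_*$, where $\Xi$ is holomorphic in $\{|z|>2c_*\}$. The extension of $U*\chi$ thus equals both $\Xi$ and $-\Xi$ in an annulus, so $\Xi=0$. Since $U$ is real analytic, $U*\chi=0$ on the whole axis. As $\chi$ is arbitrary, $U=0$. This contradicts the hypothesis. \qed

\section{Separation of variables in the ball}\label{S3}

From now on $D=B\cap W$ and \eqref{H} holds. We first study the angular problem, then pass to bispherical coordinates, and finally isolate the resonant part of the solution operator. The brackets $\langle\cdot,\cdot\rangle$ denote dualities extending $L^2$ scalar products, linear in the first entry.

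\subsection{The angular problem}\label{S31}

Put $a=\theta/2$, $b=\pi-a$, $I=(-a,a)$ and $I'=\mT\setminus\bar I$. Then $\eps=-b/a$. We regard the values of $s_\delta$ in $B$ as a function on $\mT$. For $\tau\ge0$, define
\[
\mathfrak a^\tau_\delta(\phi,\chi)=\int_\mT s_\delta(\phi'\bar\chi'+\tau^2\phi\bar\chi)\,d\vt ,
\]
and let $\mathfrak a^\tau$ be the same form with $1$ in place of $s_\delta$. For $\tau>0$, let $\|\cdot\|_\tau$ be the norm on $H^{-1}(\mT)$ dual to $\mathfrak a^\tau$, and let $G_\delta(\tau):H^{-1}(\mT)\to H^1(\mT)$ be the solution operator of $\mathfrak a^\tau_\delta$. Set
\[
\phi_\tau(\vt)=\begin{cases}\cosh(\tau\vt)/\cosh(a\tau)&\text{if }|\vt|\le a,\\ \cosh(\tau(\pi-|\vt|))/\cosh(b\tau)&\text{if }a\le|\vt|\le\pi,\end{cases}
\qquad \mu(\tau)=\frac ba-\frac{\tanh b\tau}{\tanh a\tau}.
\]
Both are smooth and even in $\tau$, and $\phi_0=1$. Since $x^{-1}\tanh x$ decreases and $a\ne b$,
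\begin{equation}\label{mu}
|\mu(\tau)|\asymp\min(\tau^2,1),\qquad \mu(\tau)=\frac{b(b^2-a^2)}{3a}\,\tau^2+O(\tau^4)\quad\text{as }\tau\to0 .
\end{equation}

\begin{lemma}\label{L31}
For $\tau>0$ and $0\le\delta\le1$, the operator $G_\delta(\tau)$ exists and
\begin{equation}\label{G}
\langle G_\delta(\tau)\xi,\xi'\rangle=\langle G^1_\delta(\tau)\xi,\xi'\rangle-\frac{\langle\xi,\phi_\tau\rangle\overline{\langle\xi',\phi_\tau\rangle}}{2\tau\tanh(a\tau)\,(\mu(\tau)-i\delta)} .
\end{equation}
As a form for the norm $\|\cdot\|_\tau$, $G^1_\delta(\tau)$ is bounded and Lipschitz in $\delta$, uniformly in $\tau$. The form $G^1_0(\tau)$ is Hermitian and bounded below by $-\beta$. There is $\tau_0>0$ such that, for $\tau\ge\tau_0$, $G_\delta(\tau)$ itself has these properties with $\frac32\beta$ in place of $\beta$.
\end{lemma}

\begin{proof}
Relative to the scalar product $\mathfrak a^\tau$, the form $\mathfrak a^\tau_\delta$ is represented by $1+(\eps+i\delta-1)\mathcal T$, where $\mathcal T$ represents the integral over $I$. The spaces $H^1_0(I')$ and $H^1_0(I)$ are eigenspaces of $\mathcal T$ with eigenvalues $0$ and $1$. Their orthogonal complement is spanned by $\phi_\tau$ and by the odd function which solves $\phi''=\tau^2\phi$ on each arc and equals $1$ at $a$. On an arc of half-length $c$, these two functions have energies $2\tau\tanh c\tau$ and $2\tau\coth c\tau$. Each is an eigenfunction, and its eigenvalue is the fraction of its energy lying in $I$.

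The energy of the odd function decreases with $c$. Its eigenvalue $\lambda$ therefore satisfies
\begin{equation}\label{half}
\lambda\ge\tfrac12\quad\text{if }a<b,\qquad \lambda\le\tfrac12\quad\text{if }a>b .
\end{equation}
If $\lambda\in\{0,1\}$, or if $\lambda\in[0,1]$ satisfies \eqref{half}, then $(1+(\eps-1)\lambda)^{-1}$ is uniformly bounded and at least $-\beta$. This gives $G^1_\delta$. The last term of \eqref{G} is the contribution of $\phi_\tau$, because $\mathfrak a^\tau_\delta(\phi_\tau,\phi_\tau)=-2\tau\tanh(a\tau)(\mu(\tau)-i\delta)$. The eigenvalue of $\phi_\tau$ tends to $\frac12$ as $\tau\to\infty$, which proves the last assertion.
\end{proof}

The singularity at $\tau=0$ disappears on the space
\[
Z=\Big\{\phi\in H^1(\mT):\ \int_I\phi=\int_{I'}\phi=0\Big\}.
\]

\begin{lemma}\label{L32}
For $\tau\ge0$, the operator which represents $\mathfrak a^\tau_0$ on the Hilbert space $(Z,\mathfrak a^\tau)$ is invertible. Its inverse is bounded uniformly in $\tau$, and is at least $-\beta$. If $\tau>0$ and $\langle\xi,1\rangle=0$, then $G_0(\tau)\xi$ differs by a constant from the solution $\phi\in Z$ of
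\[
\mathfrak a^\tau_0(\phi,\chi)=\langle\xi,\chi\rangle\quad\text{for all }\chi\in Z .
\]
\end{lemma}

\begin{proof}
We argue as before. The elements of $Z$ supported in one arc give the eigenvalues $0$ and $1$. The complement is spanned by the even and the odd function which have least energy in $Z$ among those equal to $1$ at $a$. On an arc $(-c,c)$, the even one is a multiple of $\cosh\tau\vt-\frac{\sinh c\tau}{c\tau}$. The two energies on this arc are
\[
\frac{2\tau}{\coth c\tau-1/(c\tau)}\qquad\text{and}\qquad 2\tau\coth c\tau ,
\]
or $6/c$ and $2/c$ when $\tau=0$. Both decrease with $c$. So both eigenvalues satisfy \eqref{half}, and the first two assertions follow.

Testing the equation of $G_0(\tau)\xi$ with $1$ gives $\int s_0\,G_0(\tau)\xi=0$. By \eqref{bal}, this says that $G_0(\tau)\xi$ has the same mean on $I$ and on $I'$. Subtract this mean, and note that $\mathfrak a^\tau_0(1,\chi)=0$ for $\chi\in Z$.
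\end{proof}

On $H^1(B)$, consider the form
\[
q_\delta(u,v)=\int_Bs_\delta\nabla u\cdot\nabla\bar v+\frac12\int_Ss_\delta\,u\bar v ,
\]
and let $q$ be the same form with $1$ in place of $s_\delta$. Let $\cZ$ be the space of $u\in H^1(B)$ such that $\int_Iu\,d\vt=\int_{I'}u\,d\vt=0$. On $\cZ$, both $q_0$ and $\int_Bs_0\nabla u\cdot\nabla\bar v$ can be written as
\[
\int_\mT s_0\big((\mathcal A^{1/2}u,\mathcal A^{1/2}v)_X+(u_\vt,v_\vt)_X\big)\,d\vt .
\]
Here $X$ is the space $L^2(r^{-1}dr\,dz)$ on the meridian half disc, and $\mathcal A\ge0$ is self-adjoint in $X$. The spectral theorem for $\mathcal A$ and Lemma~\ref{L32} give the following.

\begin{lemma}\label{L33}
Let $\mathfrak b$ be either of these two forms, and give $\cZ$ the norm obtained by replacing $s_0$ with $1$ in $\mathfrak b$. For each $\xi\in\cZ'$ there is a unique $u\in\cZ$ such that $\mathfrak b(u,v)=\langle\xi,v\rangle$ for all $v\in\cZ$. Moreover, $\langle\xi,u\rangle\ge-\beta\|\xi\|^2_{\cZ'}$.
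\end{lemma}

\subsection{Bispherical coordinates}

We parametrize $\bar B\setminus\Sigma$ by $t\ge0$, $y\in\mR$ and $\vt\in\mT$, where
\[
r=\frac1{\cosh t\cosh y+\sinh t},\qquad z=r\cosh t\sinh y .
\]
The sphere $S$ is $\{t=0\}$, and $t\to\infty$ at the edge. One has
\[
\frac{dr^2+dz^2}{r^2}=dt^2+\cosh^2t\,dy^2,\qquad \alpha=\frac\pi2+\psi,\quad\text{where }\psi(t)=\int_0^t\frac{dt'}{\cosh t'} .
\]
Put $w=(r\cosh t)^{1/2}u=(\cosh y+\tanh t)^{-1/2}u$. Functions vanishing near $\Sigma$ are dense in $H^1(B)$, and for them an integration by parts gives
\begin{equation}\label{q}
\begin{gathered}
q_\delta(u,u)=\int s_\delta\Big(|w_t|^2+\frac{|w_y|^2+\frac14|w|^2}{\cosh^2t}+|w_\vt|^2\Big)\,dt\,dy\,d\vt,\\
\int_S|u|^2=\int\frac{|w(0,y,\vt)|^2}{\cosh y}\,dy\,d\vt .
\end{gathered}
\end{equation}
We identify $u$ with $w$, and we identify a functional with its representative for the measure $dt\,dy\,d\vt$. The boundary term in $q_\delta$ was included so that $q_\delta$ is invariant under translations in $y$.

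The unitary Fourier transform in $y$, denoted by a hat, leads to the operators
\[
\mathcal B_\omega=-\partial_t^2+\frac{\omega^2+\frac14}{\cosh^2t}\quad\text{on }(0,\infty),\qquad\omega\in\mR,
\]
with the Neumann condition at $t=0$. Let $Y(t,\tau,\omega)$ solve $\mathcal B_\omega Y=\tau^2Y$ with $Y=1$ and $Y_t=0$ at $t=0$. The potential is positive and decays exponentially. Hence the transform with kernel $Y$ diagonalizes $\mathcal B_\omega$, with spectral measure $\varrho\,d\tau$ on $(0,\infty)$. Here $\varrho=2\tau^2/(\pi|j'(0)|^2)$, where $j$ is the solution asymptotic to $e^{i\tau t}$ (see \cite{Ti}).

The solution of $\mathcal B_\omega j=-\nu^2j$ asymptotic to $e^{-\nu t}$ is $\Gamma(1+\nu)\mathsf P^{-\nu}_{-1/2+i\omega}(\tanh t)$, where $\mathsf P$ is the Ferrers function. By \cite[\S14.5(i)]{NIST},
\begin{equation}\label{jost}
\begin{gathered}
j(0)=\frac{2^{-\nu}\sqrt\pi\,\Gamma(1+\nu)}{\Gamma(\frac34+\frac{\nu+i\omega}2)\Gamma(\frac34+\frac{\nu-i\omega}2)},\qquad
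j'(0)=\frac{-2^{1-\nu}\sqrt\pi\,\Gamma(1+\nu)}{\Gamma(\frac14+\frac{\nu+i\omega}2)\Gamma(\frac14+\frac{\nu-i\omega}2)} .
\end{gathered}
\end{equation}
Therefore
\[
\varrho(\tau,\omega)=\frac{\tau\sinh\pi\tau}{2\pi^3}\Big|\Gamma\big(\tfrac14+\tfrac i2(\tau+\omega)\big)\Gamma\big(\tfrac14+\tfrac i2(\tau-\omega)\big)\Big|^2 .
\]
The function $\varrho/\tau^2$ is even and analytic in $\tau$ for $|\im\tau|<\frac12$. By Stirling's formula and Cauchy's estimates, for bounded real $\tau$,
\begin{equation}\label{rho}
\sum_{k=0}^2\Big|\partial_\tau^k\frac{\varrho}{\tau^2}\Big|\le Ce^{-\pi|\omega|},\qquad
\varpi(\omega):=\lim_{\tau\to0}\frac{\varrho(\tau,\omega)}{2\tau\tanh a\tau}\asymp\frac{e^{-\pi|\omega|}}{1+|\omega|}.
\end{equation}

As a function of $\psi$, the quotient $Y/\sqrt{\cosh t}$ solves an equation of the form $\tilde Y''=(\omega^2+O(1))\tilde Y$. The Volterra equation for $\tilde Y$ gives, uniformly for bounded $t$ and bounded complex $\tau$,
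\begin{equation}\label{WKB}
\frac{Y}{\sqrt{\cosh t}}=\cosh\omega\psi+O\Big(\frac{e^{|\omega|\psi}}{1+|\omega|}\Big),\qquad
\sqrt{\cosh t}\;Y_t=\omega\sinh\omega\psi+O\big(e^{|\omega|\psi}\big).
\end{equation}

Finally, let $\Lambda$ act on spherical harmonics of degree $k$ as multiplication by $k+\frac12$. We use the norms
\[
\|h\|_+^2=\langle\Lambda h,h\rangle\quad\text{on }H^{1/2}(S),\qquad \|g\|_-^2=\langle\Lambda^{-1}g,g\rangle\quad\text{on }H^{-1/2}(S).
\]
Note that $\|h\|_+^2$ is the minimum of $q(u,u)$ over all $u$ with trace $h$. By \eqref{q}, $\Lambda$ therefore multiplies the mode $e^{i\omega y+il\vt}$ by $-j'(0)/j(0)$ with $\nu=|l|$. By \eqref{jost} and Stirling's formula,
\begin{equation}\label{Lam}
\text{the symbol of }\Lambda\text{ is comparable to }1+|l|+|\omega| .
\end{equation}

\subsection{The resonant part of the solution operator}

Fix a compact set $K\subset\bar B\setminus\Sigma$ and put $\psi_1=\max_K\psi<\pi/2$. We consider data $\cF=(F,g)$, where $F\in L^2(B)$ is supported in $K$ and $g\in H^{-1/2}(S)$. We set
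\[
\langle\cF,v\rangle=\int_BF\bar v+\langle g,v|_S\rangle,\qquad\|\cF\|=\|F\|_{L^2}+\|g\|_- ,
\]
and we write $F$ for $(F,0)$ and $g$ for $(0,g)$. Let $R_\delta\cF\in H^1(B)$ solve $q_\delta(R_\delta\cF,v)=\langle\cF,v\rangle$ for all $v\in H^1(B)$. Define
\[
\tilde\cF(\tau,\omega)=\int_0^\infty\hat F\,Y\,dt+\hat g\in H^{-1}(\mT),\qquad p_\cF(\omega)=\langle\tilde\cF(0,\omega),1\rangle .
\]
By \eqref{q},
\begin{equation}\label{R}
\langle R_\delta\cF,\cF'\rangle=\iint\langle G_\delta(\tau)\tilde\cF,\tilde\cF'\rangle\,\varrho\,d\tau\,d\omega .
\end{equation}
In the same way, $\iint\|\tilde\cF\|_\tau^2\,\varrho\,d\tau\,d\omega$ is the square of the norm of $\cF$ dual to $q$. It is at most $C\|\cF\|^2$, and it equals $\|g\|_-^2$ when $F=0$.

We have $p_\cF=p_F+p_g$, with
\begin{equation}\label{p}
p_g=2\pi\widehat{g^\sharp},\qquad p_F(\omega)=\frac1{\sqrt{2\pi}}\int_BFv_\omega\,dx,\qquad v_\omega=\frac{Y(t,0,\omega)\,e^{-i\omega y}}{(r\cosh t)^{1/2}} .
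\end{equation}
The function $v_\omega$ is axisymmetric and harmonic in $B\setminus\Sigma$. Put $|p|_\varpi^2=\int|p|^2\varpi\,d\omega$. By \eqref{rho}--\eqref{Lam}, $|p_\cF|_\varpi\le C\|\cF\|$.

\begin{proposition}\label{P31}
There are numbers $\sigma(\delta)$ and sesquilinear forms $Q_\delta$ such that
\begin{equation}\label{exp}
\langle R_\delta\cF,\cF'\rangle=-\sigma(\delta)\int p_\cF\,\overline{p_{\cF'}}\,\varpi\,d\omega+Q_\delta(\cF,\cF'),
\end{equation}
and the following hold.
\begin{itemize}
\item[a)] $\sqrt\delta\,\sigma(\delta)$ tends to a nonzero limit whose argument is $\pi/4$ or $3\pi/4$. There is a bounded Hermitian form $Q_0$ with $\|Q_\delta-Q_0\|\le C\sqrt\delta$. On boundary data, $Q_\delta$ is invariant under translations in $y$.
\item[b)] If $g^\sharp=g'^\sharp=0$, then $Q_0(g,g')=\langle\tilde u|_S,g'\rangle$, where $\tilde u\in\cZ$ solves $q_0(\tilde u,v)=\langle g,v\rangle$ for all $v\in\cZ$.
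\item[c)] For small $\delta$ and all $g\in H^{-1/2}(S)$,
\begin{equation}\label{coer}
\big|\kappa^{-1}\|g\|_-^2+\langle R_\delta g,g\rangle\big|\ge c\,\big(\|g\|_-^2+\delta^{-1/2}|p_g|_\varpi^2\big).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
We work at a fixed frequency $\omega$. Let $\|\cF\|_\omega$ denote the corresponding fiber norm, so that $\int\|\cF\|_\omega^2\,d\omega\asymp\|\cF\|^2$.

\medskip\noindent\underline{Step 1:} Proof of a). Insert \eqref{G} into \eqref{R}. By Lemma~\ref{L31}, the integral over $\tau\ge\tau_0$, and the integral of $G_\delta^1$ over $\tau\le\tau_0$, are bounded forms which are Lipschitz in $\delta$ and Hermitian at $\delta=0$. What remains is
\[
-\int_0^{\tau_0}\frac{\Phi(\tau)\,d\tau}{\mu(\tau)-i\delta},\qquad
\Phi(\tau)=\frac{\varrho}{2\tau\tanh a\tau}\,\langle\tilde\cF,\phi_\tau\rangle\overline{\langle\tilde\cF',\phi_\tau\rangle}.
\]
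The function $\Phi$ is even and smooth, and $\Phi(0)=\varpi\,p_\cF\,\overline{p_{\cF'}}$. By \eqref{WKB}, \eqref{Lam} and Cauchy's estimates, $\tilde\cF$ and its first two $\tau$-derivatives are bounded in $H^{-1}(\mT)$ by $C(1+|\omega|)^{1/2}e^{\psi_1|\omega|}\|\cF\|_\omega$. With \eqref{rho}, this gives
\begin{equation}\label{Phi}
|\Phi(\tau)-\Phi(0)|\le C\tau^2(1+|\omega|)\,e^{-(\pi-2\psi_1)|\omega|}\,\|\cF\|_\omega\|\cF'\|_\omega .
\end{equation}
Set $\sigma(\delta)=\int_0^{\tau_0}(\mu-i\delta)^{-1}d\tau$. Its behavior follows from \eqref{mu} after the substitution $\tau=\sqrt\delta\,\tau'$. Also by \eqref{mu},
\[
\int_0^{\tau_0}\frac{\tau^2}{|\mu|}\,d\tau<\infty,\qquad\int_0^{\tau_0}\tau^2\Big|\frac1{\mu-i\delta}-\frac1\mu\Big|\,d\tau\le C\sqrt\delta .
\]
Since $2\psi_1<\pi$, these bounds and \eqref{Phi} prove \eqref{exp} and a).

\medskip\noindent\underline{Step 2:} Proof of b). If $g^\sharp=g'^\sharp=0$, then $\Phi(0)=0$. So $Q_0(g,g')$ is given by \eqref{R} with $\delta=0$. Apply the last assertion of Lemma~\ref{L32}.

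\medskip\noindent\underline{Step 3:} Proof of c). We claim that
\begin{equation}\label{Gar}
\kappa^{-1}\|g\|_-^2+Q_0(g,g)\ge c\|g\|_-^2-C|p_g|_\varpi^2 .
\end{equation}
Recall that $\kappa^{-1}>2\beta$. By Lemma~\ref{L31} and \eqref{Phi}, the fiber of $Q_0(g,g)$ is at least $-(\frac32\beta+o(1))\|g\|_\omega^2$ as $|\omega|\to\infty$. This proves the claim for $|\omega|\ge\omega_0$, with $\omega_0$ large.

For $|\omega|\le\omega_0$, write $g=g^\sharp+g^\perp$. By b) and Lemma~\ref{L32}, the fiber of $Q_0(g^\perp,g^\perp)$ is at least $-\beta\|g^\perp\|_\omega^2$. The other terms are bounded in modulus by $\frac\beta2\|g^\perp\|_\omega^2+C\|g^\sharp\|_\omega^2$. In this range of $\omega$ we have $\|g^\sharp\|_\omega^2\le C\varpi|p_g|^2$. Thus \eqref{Gar} holds.

The argument of $-\sigma(\delta)$ tends to $-3\pi/4$ or to $-\pi/4$. Multiply $\kappa^{-1}\|g\|_-^2+\langle R_\delta g,g\rangle$ by $e^{3\pi i/8}$ and take the real part. By \eqref{exp}, a) and \eqref{Gar}, the result is at least
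\[
(c-C\sqrt\delta)\|g\|_-^2+(c\,\delta^{-1/2}-C)|p_g|_\varpi^2 .
\]
This gives \eqref{coer}.
\end{proof}

\section{Boundedness of the power. Proof of Theorem~\ref{T3}}\label{S4}

We reduce \eqref{eq} to the ball, identify the limit problem, and derive a uniform estimate. Theorem~\ref{T3} then follows.

\subsection{The limit problem and a uniform estimate}

The decaying harmonic extension $\mathcal Ph$ of $h$ to $\mR^3\setminus B$ has Dirichlet integral $\langle(\Lambda+\frac12)h,h\rangle$. Hence $u=u_\delta|_B$ and $h=u|_S$ satisfy
\begin{equation}\label{ball}
\int_Bs_\delta\nabla u\cdot\nabla\bar v+\kappa\langle(\Lambda+\tfrac12)h,v\rangle=\int_BF\bar v+\langle\ell,v\rangle\qquad\text{for all }v\in H^1(B),
\end{equation}
where $F=f|_B$ and $\langle\ell,v\rangle=\int_{\mR^3\setminus B}f\,\overline{\mathcal P(v|_S)}$. We study \eqref{ball} for any $F\in L^2$ supported in $K$ and any $\ell\in H^{-1/2}(S)$. It is equivalent to
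\begin{equation}\label{sys}
u=R_\delta(F,g),\qquad g+\kappa\Lambda h=\ell-V_\delta h,\qquad V_\delta=\tfrac12\big(\kappa-s_\delta(\vt)\big).
\end{equation}

\begin{lemma}\label{L41}
Let $(h_n,g_n)$ solve \eqref{sys} with loss $\delta_n\to0$ and data $F_n\to0$, $\ell_n\to\ell$. Suppose that $(h_n,g_n)$ converges weakly in $H^{1/2}\times H^{-1/2}$ to $(h,g)$, and that $|p_{F_n}+p_{g_n}|_\varpi\to0$. Then $h$ is determined by $\ell$, and $\kappa(\Lambda+\frac12)h^\sharp=\ell^\sharp$. If $\ell=\ell^\sharp$, then $h=h^\sharp$.
\end{lemma}

\begin{proof}
In the limit, $g^\sharp=0$ and
\begin{equation}\label{lim}
g=\ell-\kappa(\Lambda+\tfrac12)h+\tfrac12s_0h .
\end{equation}
If $g'^\sharp=0$, then \eqref{exp} gives $\langle h_n,g'\rangle=Q_{\delta_n}((F_n,g_n),g')\to Q_0(g,g')$. By Proposition~\ref{P31}~b), it follows that $h=h^\sharp+\tilde u|_S$, where $\tilde u\in\cZ$ solves $q_0(\tilde u,v)=\langle g,v\rangle$ on $\cZ$.

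By \eqref{bal} and the definition of $\cZ$, we have $(s_0h)^\sharp=0$. The angular mean of \eqref{lim} is therefore $\kappa(\Lambda+\frac12)h^\sharp=\ell^\sharp$. The functions $s_0h^\sharp$ and $(\Lambda+\frac12)h^\sharp$ annihilate $\cZ$, so
\[
\int_Bs_0\nabla\tilde u\cdot\nabla\bar v=\langle\ell+\xi,v\rangle\quad\text{for all }v\in\cZ,\qquad\text{where }\xi=-\kappa(\Lambda+\tfrac12)\tilde u|_S .
\]
By linearity, it remains to show that $\tilde u|_S=0$ when $\ell=\ell^\sharp$. In that case $\ell$ annihilates $\cZ$. Write $\tilde u|_S=\sum_{k\ge1}\eta_k$, where $\eta_k$ is a spherical harmonic of degree $k$. Put $N=\sum(k+1)\|\eta_k\|^2_{L^2}$. For the Dirichlet norm on $\cZ$,
\[
\|\xi\|^2_{\cZ'}\le\kappa^2\sum_{k\ge1}\frac{(k+1)^2}k\|\eta_k\|^2_{L^2}\le2\kappa^2N .
\]
Lemma~\ref{L33} gives $-\kappa N=\langle\xi,\tilde u\rangle\ge-2\beta\kappa^2N$. Since $2\beta\kappa<1$, we obtain $N=0$.
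\end{proof}

The size of the solution is measured by
\begin{equation}\label{K}
\cK_F(\delta)=\inf_{g_*}\Big(\|g_*\|_-^2+\delta^{-1/2}|p_F+p_{g_*}|_\varpi^2\Big)
\asymp\int\frac{|p_F(\omega)|^2\,d\omega}{(1+|\omega|)\big(1+\sqrt\delta\,e^{\pi|\omega|}\big)} .
\end{equation}
To obtain the equivalence, take $g_*$ axisymmetric, minimize at each frequency, and use \eqref{rho} and \eqref{Lam}.

\begin{proposition}\label{P41}
For small $\delta$, the solution of \eqref{sys} satisfies, with $\cF=(F,g)$,
\begin{equation}\label{apr}
\|h\|_+^2+\|g\|_-^2+\delta^{-1/2}|p_\cF|_\varpi^2\le C\big(\|\ell\|_-^2+\|F\|_{L^2}^2+\cK_F(\delta)\big),
\end{equation}
\begin{equation}\label{E}
\delta\int_D|\nabla u|^2=\im\sigma(\delta)\,|p_\cF|_\varpi^2+O(\sqrt\delta)\big(\|\cF\|^2+\|h\|_+^2\big).
\end{equation}
\end{proposition}

\begin{proof}
\underline{Step 1.} Put $\ell'=\ell-V_\delta h$. For any $g_*$, the difference $g'=g-g_*$ satisfies
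\[
\kappa^{-1}\|g'\|_-^2+\langle R_\delta g',g'\rangle=\kappa^{-1}\langle\Lambda^{-1}(\ell'-g_*),g'\rangle-\langle R_\delta(F,g_*),g'\rangle .
\]
We apply \eqref{coer} to the left side and \eqref{exp} to the right side, and minimize over $g_*$. Since $\kappa\Lambda h=\ell'-g$, we obtain
\begin{equation}\label{step1}
\|h\|_+^2+\|g\|_-^2+\delta^{-1/2}|p_\cF|_\varpi^2\le C\big(\|\ell'\|_-^2+\|F\|_{L^2}^2+\cK_F(\delta)\big).
\end{equation}
This holds whenever $h=R_\delta(F,g)|_S$ and $g+\kappa\Lambda h=\ell'$.

\medskip\noindent\underline{Step 2.} We have $\|\ell'\|_-\le\|\ell\|_-+C\|h\|_{L^2(S)}$. If \eqref{apr} failed, there would be $\delta_n\to0$ and solutions with
\[
\|h_n\|_{L^2(S)}=1,\qquad\|\ell_n\|_-+\|F_n\|_{L^2}+\cK_{F_n}(\delta_n)\to0 .
\]
By \eqref{step1}, a subsequence satisfies the hypotheses of Lemma~\ref{L41} with $\ell=0$. Hence $h_n\to0$ weakly in $H^{1/2}(S)$ along this subsequence, and so strongly in $L^2(S)$. This is a contradiction.

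\medskip\noindent\underline{Step 3.} The left side of \eqref{E} equals $\im q_\delta(u,u)-\frac\delta2\int_{S\cap W}|h|^2$. Moreover, $q_\delta(u,u)$ is the complex conjugate of $\langle R_\delta\cF,\cF\rangle$. So \eqref{E} follows from \eqref{exp} and Proposition~\ref{P31}~a).
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}

Here $F=0$, so $\cK_F=0$. By Proposition~\ref{P41}, the quantities $\|h\|_+$, $\|g\|_-$ and $E_\delta$ are bounded, and $|p_g|_\varpi\to0$. By Lemma~\ref{L41}, $h$ has a unique weak limit $h_0$ as $\delta\to0$. Outside $B$, $u_\delta-\mathcal Ph$ does not depend on $\delta$, so $u_\delta$ converges weakly there. The identity $\kappa(\Lambda+\frac12)h_0^\sharp=\ell^\sharp$ is the weak form of the stated Neumann problem. The last assertion of the theorem is the last assertion of Lemma~\ref{L41}. \qed

\section{Localization of the resonance. Proof of Theorem~\ref{T1}}\label{S5}

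We exchange the source and the observer by reciprocity, and we use the fact that a distant source gives data analytic in $y$. It is enough to consider small $\delta$.

Take $K=\supp f$, so that $\psi_1=\alpha_f-\pi/2$. Fix $\alpha_1<\pi-\alpha_f$, and choose $\gamma$ with $\psi_1<\gamma<\pi/2-\alpha_1$. Let $|x|>1$ and $\alpha(x)\le\alpha_1$. Let $\ell_x(x')=(|x|^2-1)/(4\pi|x-x'|^3)$ be the exterior Poisson kernel. Denote by $(u^x,h,g)$ the solution of \eqref{sys} with $F=0$ and $\ell=\ell_x$. The bilinear form associated with \eqref{ball} is symmetric, so
\begin{equation}\label{rec}
u_\delta(x)=\int_S\ell_x\,u_\delta=\int_Bf\,u^x .
\end{equation}
In this section, $\|\cdot\|$ is the norm of $L^2(dy\,d\vt)$ or of $L^2(d\omega)$. For $N\ge1$, let $\zeta$ be the Fourier multiplier $\exp(\gamma\min(|\omega|,N))$. No constant below depends on $N$.

\medskip\noindent\underline{Step 1:} The data. Let $d_\pm$ be the distances from $x$ to the two ends of $\Sigma$. On $S$ we have $r=1/\cosh y$ and $z=\tanh y$, and the representative of $\ell_x$ is $r^{3/2}\ell_x$. A direct computation shows that it equals
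\[
\frac{M_x}{4\pi}\Big(\cosh(y-y_x)-\sin\alpha(x)\cos(\vt-\vt_x)\Big)^{-3/2},\qquad M_x=\frac{|x|^2-1}{(d_+d_-)^{3/2}},
\]
for some real $y_x$ and $\vt_x$. Since $\cos\gamma>\sin\alpha_1$, this function is holomorphic and decays exponentially in the strip $|\im y|\le\gamma$. Hence $\|\zeta\ell_x\|_-\le C\|\zeta\ell_x\|\le CM_x$.

\medskip\noindent\underline{Step 2:} The boundary values. By \eqref{q}, in the new variables $V_\delta$ is multiplication by $(\kappa-s_\delta(\vt))/(2\cosh y)$. The Fourier transform of $1/\cosh y$ decays like $e^{-\pi|\omega|/2}$. Moreover, $\zeta(\omega)\le e^{\gamma|\omega-\omega'|}\zeta(\omega')$ and $\gamma<\pi/2$. Young's inequality gives $\|\zeta V_\delta h\|\le C\|\zeta h\|$.

The operators $\Lambda$ and $g\mapsto R_\delta g|_S$ commute with $\zeta$. So \eqref{step1} applies to $(\zeta h,\zeta g)$, and
\[
\|\zeta h\|_++\|\zeta g\|_-\le C\big(M_x+\|\zeta h\|\big).
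\]
By \eqref{Lam}, for every $\omega_1\ge1$,
\[
\|\zeta h\|\le C\omega_1^{-1/2}\|\zeta h\|_++Ce^{\gamma\omega_1}\|h\|_+ .
\]
By \eqref{apr}, $\|h\|_+\le CM_x$. Taking $\omega_1$ large, we obtain
\begin{equation}\label{CT}
\|\zeta h\|_++\|\zeta g\|_-\le CM_x .
\end{equation}

\noindent\underline{Step 3:} The field at the source. By \eqref{exp}, $\hat h$ is the sum of the axisymmetric function $-\sigma(\delta)\varpi p_g$ and a remainder. The remainder is the image of $g$ under a translation invariant operator which is bounded from $H^{-1/2}$ to $H^{1/2}$, uniformly in $\delta$. So \eqref{CT} gives $\|\zeta\,\sigma(\delta)\varpi p_g\|\le CM_x$. Letting $N\to\infty$, we find
\[
\big\|e^{\gamma|\omega|}\sigma(\delta)\varpi p_g\big\|\le CM_x .
\]
By \eqref{WKB}, $\|e^{-\gamma|\omega|}p_{\bar f}\|\le C\|f\|_{L^2}$. Using \eqref{rec} and \eqref{exp} once more,
\[
|u_\delta(x)|=|\langle R_\delta g,\bar f\rangle|\le CM_x\|f\|_{L^2}.
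\]
The function $M_x$ is locally bounded in $\{|x|>1\}$ and is $O(1/|x|)$ at infinity. The theorem follows. \qed

\section{The cloaking region and the rate of blow up. Proof of Theorem~\ref{T2}}\label{S6}

Here $F=f$ and $\ell=0$, and we write $p=p_f$ and $\cK=\cK_f$. We first compare $E_\delta$ with $\cK(\delta)$ and determine when $p$ grows exponentially.

\subsection{Preliminaries}

\begin{lemma}\label{L61}
There is a constant $C_0$ such that, for $L\ge1$ and small $\delta$ with $L\sqrt\delta\le1$,
\begin{equation}\label{dbl}
E_\delta\le C_0\big(\cK(\delta)+1\big),\qquad \cK(\delta/L^2)\le C_0\big(\cK(\delta)+1+LE_\delta\big).
\end{equation}
\end{lemma}

\begin{proof}
The first inequality follows from Proposition~\ref{P41}. For the second one, take for $g_*$ in \eqref{K} the function $g$ of the solution with loss $\delta$. This gives $\cK(\delta/L^2)\le\|g\|_-^2+L\delta^{-1/2}|p_\cF|_\varpi^2$. Since $\im\sigma(\delta)\asymp\delta^{-1/2}$, Proposition~\ref{P41} yields
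\[
\|g\|_-^2\le C(\cK(\delta)+1),\qquad\delta^{-1/2}|p_\cF|_\varpi^2\le CE_\delta+C\sqrt\delta\,(\cK(\delta)+1).\qedhere
\]
\end{proof}

\begin{lemma}\label{L62}
If $U_f=0$ on $\Sigma$, then $p=0$. Conversely, if $\int|p|^2e^{-\eta|\omega|}\,d\omega<\infty$ for every $\eta>0$, then $U_f=0$ on $\Sigma$.
\end{lemma}

\begin{proof}
Choose $t_0>0$, $t_1$ and $y_1$ so that the solid torus $\mathcal O=\{t_0\le t\le t_1,\ |y|\le y_1\}$ contains $\supp f$. Its complement in $B$ is connected.

Suppose that $U_f=0$ on $\Sigma$. The axisymmetric harmonic function $U_f^\sharp$ vanishes on $\Sigma$, hence near $\Sigma$ by its expansion in zonal harmonics, hence in $B\setminus\mathcal O$. Green's formula in \eqref{p} then gives $p=0$.

For the converse, let $w_0\in H^1(B)$ solve $q(w_0,v)=\int f^\sharp\bar v$ for all $v$. Let $J(t,\omega)$ be the bounded solution of $\mathcal B_\omega J=0$ with $J_t(0)=-1$. It is positive and decreasing, and $Y_tJ-YJ_t=1$, where $Y=Y(t,0,\omega)$. The Green function of $\mathcal B_\omega$ is $Y(\min(t,t'))J(\max(t,t'))$. Therefore
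\[
\hat w_0=\frac p{2\pi}J\quad\text{for }t>t_1,\qquad \hat w_0=c(\omega)Y\quad\text{for }t<t_0 .
\]
By \eqref{WKB}, $0<J\le1/Y_t\le Ce^{-\psi(t)|\omega|}$, locally uniformly in $t>0$. So the hypothesis on $p$ implies that $pJ/(2\pi)$ is the transform of a function $H$ which is harmonic in all of $B\setminus\Sigma$.

The difference $w_0-H$ vanishes for $t>t_1$, and hence in $B\setminus(\mathcal O\cup\Sigma)$. For $0<t<t_0$ this reads $c(\omega)Y=pJ/(2\pi)$. Since $Y$ and $J$ are independent, $p=0$. Thus $H=0$, and $w_0$ is supported in $\mathcal O$. It follows that $w_0=U_f^\sharp$, and so $U_f=0$ on $\Sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}

\noindent\underline{Step 1:} Proof of i). If $U_f=0$ on $\Sigma$, then $\cK=0$, and $E_\delta$ is bounded by \eqref{dbl}.

Conversely, suppose that $E_\delta$ is bounded as $\delta\to0$. By \eqref{dbl}, there is $C_1$, independent of $L$, such that for small $\delta$
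\[
\cK(\delta/L^2)+L\le C_1\big(\cK(\delta)+L\big).
\]
We iterate this inequality and use the monotonicity of $\cK$. Since $L$ is arbitrary, $\cK(\delta)=O(\delta^{-\eta})$ for every $\eta>0$. By \eqref{K},
\[
\int_{|\omega|\le\Omega}|p|^2\,d\omega\le C(1+\Omega)\,\cK(e^{-2\pi\Omega}),
\]
and the right side grows subexponentially in $\Omega$. Lemma~\ref{L62} gives $U_f=0$ on $\Sigma$.

\medskip\noindent\underline{Step 2:} Proof of ii). Put $\psi_0=\alpha(x_0)-\pi/2\in(0,\pi/2)$. By \eqref{p} and the mean value property, $\sqrt{2\pi}\,p$ equals $v_\omega(x_0)$ for a charge and $\mathbf n\cdot\nabla v_\omega(x_0)$ for a dipole. By \eqref{WKB}, as $|\omega|\to\infty$,
\[
|v_\omega(x_0)|\asymp e^{\psi_0|\omega|},\qquad\nabla v_\omega=v_\omega\big(|\omega|\nabla\psi-i\omega\nabla y+O(1)\big)\quad\text{at }x_0 .
\]
The real vectors $\nabla\psi$ and $\nabla y$ span the plane containing $x_0$ and $\Sigma$. Hence $|p|\asymp|\omega|^ke^{\psi_0|\omega|}$ for large $|\omega|$, with $k=0$ for a charge and $k=1$ for a dipole. Since $0<2\psi_0<\pi$, the integral in \eqref{K} is dominated by the frequencies with $\sqrt\delta\,e^{\pi|\omega|}\asymp1$. We obtain
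\[
\cK(\delta)\asymp\delta^{-\psi_0/\pi}|\ln\delta|^{2k-1}.
\]
So we can fix $L$ such that $\cK(\delta/L^2)\ge2C_0(\cK(\delta)+1)$ for small $\delta$. Then \eqref{dbl} gives $E_\delta\asymp\cK(\delta)$, which is the stated rate. CALR follows from Theorem~\ref{T1}.

By \eqref{apr}, $u_\delta/\sqrt{E_\delta}$ is bounded in $\dot H^1(\mR^3\setminus\bar B)$. Any weak limit is harmonic there, and it vanishes for large $|x|$ by Theorem~\ref{T1}. It is therefore $0$. \qed

\section{Cloaking a polarizable particle}

We end with a statement for a passive object, in the manner of \cite{MN}. No normalization is involved. Assume \eqref{H}, and let $x_0$ and $\mathbf n$ be as in Theorem~\ref{T2}~ii). Let $u^0_\delta$ be the field of the dipole $f=-\mathbf n\cdot\nabla f_0$, and let
\[
\mathcal G_\delta=\mathbf n\cdot\nabla(u^0_\delta-U_f)(x_0)
\]
be the field which the structure returns to it. Let $u^1_\delta$ be the field of an illuminating source $f_1\in L^2$ with compact support in
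\[
\mathcal U=\{x:\ |x|>1,\ \alpha(x)<\pi-\alpha(x_0)\}.
\]
A particle at $x_0$ with polarizability $\lambda\,\mathbf n\otimes\mathbf n$, where $\lambda\ne0$, acquires the moment $c_\delta\mathbf n$ determined by
\[
c_\delta=\lambda\big(\mathbf n\cdot\nabla u^1_\delta(x_0)+c_\delta\mathcal G_\delta\big).
\]
It adds $c_\delta u^0_\delta$ to the field.

\begin{proposition}
As $\delta\to0$, the moment $c_\delta$ and the scattered field $c_\delta u^0_\delta$ are $O\big(\delta^{\alpha(x_0)/\pi-1/2}\big)$, the latter locally uniformly in $\mathcal U$. The particle is thus invisible in the limit.
\end{proposition}

\begin{proof}
The support of $f_0$ can be taken arbitrarily small. So $u^0_\delta$ is bounded on compact subsets of $\mathcal U$, by Theorem~\ref{T1}. By reciprocity, $\mathbf n\cdot\nabla u^1_\delta(x_0)=\int f\,u^1_\delta=\int f_1u^0_\delta$ is bounded. Since $f$ is real, \eqref{pow} gives $|\im\mathcal G_\delta|=E_\delta$. Hence $|c_\delta|\le C/E_\delta$ for small $\delta$, and Theorem~\ref{T2}~ii) completes the proof.
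\end{proof}

\end{document}
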